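\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\B}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\supp}{supp}

\title{Uniqueness, regularity and dual attainment for specific-entropic Martingale Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

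\begin{abstract}
Specific-entropic martingale optimal transport (SEMOT) selects a continuous martingale with given marginals by minimizing an entropy of its volatility. Buet-Golfouse, Despr\'es, Ren and Zhang proved existence and strong duality when the value is finite, and formally derived a Hamilton--Jacobi--Bellman/Fokker--Planck system for the Brownian reference.

We strengthen their theorem for this reference, in every dimension. We characterize the marginals for which the value is finite. For all such marginals, we prove that every optimizer is a diffusion with smooth, positive definite covariance, stopped at a Lebesgue-null Root barrier, and that the formal system holds classically off the barrier. The dual problem is attained, by a lower semicontinuous potential, on each of countably many convex components. The optimizer is unique if $d=1$ or if the target has a finite moment of order greater than four. No density or smoothness of the marginals is assumed. The main tool is an interior Hessian estimate weighted by the jump intensity.
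\end{abstract}
{\small\noindent\textbf{Keywords---} Specific entropy, Martingale optimal transport, Dual attainment, Interior regularity.}

\section{Introduction}

Duality is the usual route from an optimal transport problem to a description of its solution. For the quadratic cost an optimal potential yields the Brenier map, and in entropic transport it yields the drift of the Schr\"odinger bridge; see \cite{Villani,Leonard}. In martingale optimal transport (MOT) this route is often blocked, because dual optimizers can fail to exist even for regular data \cite{BLO}.

In continuous time, MOT takes the form
\begin{equation}\label{eq:primal}
V(\mu_0,\mu_1):=\inf_{\P\in\mathcal P(\mu_0,\mu_1)}J(\P),\qquad J(\P):=\E^\P\int_0^1\ell(\Sigma_t)\,dt,
\end{equation}
where $\P$ ranges over laws of continuous martingales from $\mu_0$ to $\mu_1$ and $\Sigma_t$ is the instantaneous covariance \cite{TT,HT}. Buet-Golfouse, Despr\'es, Ren and Zhang \cite{BDRZ} obtained an entropic cost as a scaling limit of relative entropies between Poisson approximations. For the Brownian reference it is
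\begin{equation}\label{eq:cost}
\ell(\Sigma)=\lambda\log\lambda-\lambda+1-\frac\lambda2\log\det\frac\Sigma\lambda,\qquad\lambda=\frac{\tr\Sigma}d,
\end{equation}
with $\ell(0)=1$ and $\ell=+\infty$ at nonzero singular matrices. Here $\lambda$ is the intensity of the approximating jumps. The resulting problem is called SEMOT.

Theorem 3.3 of \cite{BDRZ} states that, if $V$ is finite, then it is attained and equals a supremum over bounded continuous potentials. It does not say when $V$ is finite, whether the optimizer is unique, or whether an optimal potential exists. The Hamilton--Jacobi--Bellman/Fokker--Planck (HJB--FP) system in \cite[Section 4]{BDRZ} is accordingly formal. The aim of this paper is to address these questions. The difficulty is that the HJB equation is not uniformly parabolic, and its terminal datum is an unknown multiplier which may be discontinuous or infinite.

The closest earlier result is due to Backhoff and Zhang \cite{BZ}. They solve \eqref{eq:primal} for $d=1$, a Dirac source and a two-point target, where the unique optimizer is a Wright--Fisher diffusion. Targets on the vertices of a simplex are treated in \cite{BWZ} for Gantert's specific entropy. Huesmann and Trevisan \cite{HT} prove duality for costs of power growth, with verification for smooth potentials and sufficient conditions for finiteness when $d=1$. General marginals are handled in the theory of Bass martingales \cite{BBST}, through a static reformulation, and in its Schr\"odinger--Bass variant \cite{HLMPT}. Recent work also covers static entropic MOT \cite{KRW}, semimartingale transport with partial marginal constraints \cite{CCLR}, and a mirror flow in a periodic, uniformly elliptic setting \cite{BDKR}. To our knowledge, none of these results gives uniqueness, regularity or dual attainment for SEMOT with general marginals.

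Our contribution has four parts. First, we show that $1+V$ is comparable to an explicit static quantity, which gives a necessary and sufficient condition for finiteness. Second, assuming only $V<\infty$, we construct a classical solution of the HJB--FP system outside a barrier in the sense of Root \cite{Root}, and show that it drives every optimizer. Third, we prove dual attainment. Finally, we prove uniqueness, with a moment condition when $d\ge2$. The last three results concern the setting of \cite[Section 4]{BDRZ}, that is, a Brownian reference and no additional path payoff.

Several ideas in the proofs are borrowed. Normalizing potentials by affine functions, and integrating them first against the transition kernel, follows \cite{BBST}. The convex components are analogous to those of \cite{DT}. Our competitor martingale is a finite-state version of stochastic localization \cite{Eldan}. Monotonicity in time comes from scaling, as in \cite{BC}; the same scaling is used in \cite{BZ}. The gradient bound uses a barrier of Ishii--Lions type \cite{IL}, and the Hessian bound uses Pogorelov's method \cite{Pog}. The new point in the latter is that a power of the intensity can serve as the weight, which removes any need for boundary data.

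Section 2 fixes notation and recalls the results we use. Section 3 states the main theorems, and Section 4 proves them.

\section{Preliminaries}

\paragraph{Notation}
Let $X$ be the canonical process on $C([0,1];\R^d)$, with filtration $(\F_t)$. Let $\mathcal P$ be the set of laws under which $X-X_0$ is a local martingale with $d\langle X\rangle_t=\Sigma_tdt$, and put $\lambda_t=\tr\Sigma_t/d$. The subsets $\mathcal P(\mu_0)$ and $\mathcal P(\mu_0,\mu_1)$ prescribe the law of $X_0$, or the laws of $X_0$ and $X_1$. We write $\P_x$ for the conditional law given $X_0=x$. If $J(\P)<\infty$, then $X-X_0$ is a square-integrable martingale. Balls are denoted by $\B_r(x)$, with $\B_r=\B_r(0)$. Positive constants $c,C$ may change from line to line.

For a probability measure $\rho$, let $\rho(f)=\int f\,d\rho$, let $\bar\rho$ be its barycenter, and let $\hull\rho$ be the \emph{interior} of the convex hull of its support. A martingale coupling of $\mu_0$ and $\mu_1$ is a kernel $(\pi_x)$ with $\bar\pi_x=x$ and $\int\pi_x\,\mu_0(dx)=\mu_1$. Set $\omega_x(y)=1+|y-x|^2\log(2+|y-x|)$, and define the width and the static cost of $\rho$ by
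\[
w(\rho)=\min_{|v|=1}\int|v\cdot(y-\bar\rho)|\,\rho(dy),\qquad
\K(\rho)=1+\int|y-\bar\rho|^2\log\Big(2+|y-\bar\rho|+\frac1{w(\rho)}\Big)\rho(dy).
\]
By convention $\K=1$ for Dirac masses, and $\K=\infty$ for other measures of zero width. Since $|v\cdot\bar\rho-b|\le\int|v\cdot y-b|\,d\rho$, we have
\begin{equation}\label{eq:width}
\int|v\cdot y-b|\,\rho(dy)\ge w(\rho)/2\qquad(|v|=1,\ b\in\R).
\end{equation}
In particular, $\rho'\ge c\rho$ implies $w(\rho')\ge cw(\rho)/2$. Comparing support functions of compact convex sets also gives
\begin{equation}\label{eq:zonoid}
\overline\B_{w(\rho)}\subset\Big\{\int(y-\bar\rho)f(y)\,\rho(dy):|f|\le1\Big\}.
\end{equation}

\paragraph{The cost and its Hamiltonian}
The function $\ell$ is nonnegative, convex and lower semicontinuous \cite[Proposition 5.2]{BDRZ}. If $\sigma$ is the least eigenvalue of $\Sigma$, then $-\log\det(\Sigma/\lambda)$ lies between $\log(\lambda/\sigma)-d\log d$ and $d\log(\lambda/\sigma)$. Hence, up to factors depending on $d$,
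\begin{equation}\label{eq:size}
1+\ell(\Sigma)\asymp1+\lambda\log^+\lambda+\lambda\log^+(1/\sigma).
\end{equation}
Put $L=\ell-1$ and, for a symmetric matrix $M$,
\[
F(M)=\tfrac12\max\{\tr(BM)+\log\det B:B\succ0,\ \tr B=d\}.
\]
The maximizer is $B(M)=(mI-M)^{-1}$, where the scalar $m$ is determined by $B\succ0$ and $\tr B=d$. Thus $F$ is smooth and convex, $DF=B/2$, and $F(M)\ge\frac12\tr M$. Maximizing also over $\lambda$ gives
\begin{equation}\label{eq:gap}
\mathcal G(\Sigma,M):=L(\Sigma)+e^{F(M)}-\tfrac12\tr(\Sigma M)\ge0,
\end{equation}
with equality exactly when $\Sigma=S(M):=e^{F(M)}B(M)$. For a terminal potential $\phi_1$, let
\begin{equation}\label{eq:phi0}
\phi_0(x)=\inf\{J(\P)+\E^\P\phi_1(X_1):\P\in\mathcal P(\delta_x),\ J(\P)<\infty\}.
\end{equation}
The associated HJB equation is $\partial_t\phi+1-e^{F(-D^2\phi)}=0$. With $\phi(t,x)=1-t-u(1-t,x)$, it becomes
\begin{equation}\label{eq:pde}
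u_\tau=e^{F(D^2u)}.
\end{equation}

\paragraph{Known results}
By \cite[Theorem 3.3]{BDRZ}, the infimum \eqref{eq:primal} is attained when finite, and
\begin{equation}\label{eq:dual}
V(\mu_0,\mu_1)=\sup_{\phi_1\in C_b}\{\mu_0(\phi_0)-\mu_1(\phi_1)\}.
\end{equation}
This is the Fenchel--Moreau identity for the proper, convex, lower semicontinuous function $V(\mu_0,\cdot)$ \cite[Section 5.4]{BDRZ}, so it also holds when $V=\infty$. We use the following classical facts as well.
\begin{itemize}
\item[(R)] \emph{Richter's theorem} \cite{BT}. Given $k$ functions integrable under a probability $\rho$, some probability with at most $k+1$ atoms gives them the same integrals. The atoms can be taken in any set of full measure.
\item[(EK)] \emph{Evans--Krylov and Schauder estimates} \cite{Krylov}. If a smooth solution of \eqref{eq:pde} has $|D^2u|\le K$ on a cylinder, then each derivative of $D^2u$ is bounded on interior cylinders, in terms of $K$, $d$ and the cylinders. This applies because $e^F$ is smooth, convex, and uniformly elliptic on bounded sets.
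\item[(KS)] Let $Z$ be a continuous martingale from $0$ whose covariance lies between $K^{-1}I$ and $KI$. Then $\P(\sup_{t\le1}|Z_t|<\delta)\ge c(d,K,\delta)$ \cite[Section I.8]{Bass}. If $Z$ is a diffusion, then $(t,Z_t)$ hits any closed subset of $[1,2]\times\overline\B_1$ of measure at least $\delta$ with probability at least $c(d,K,\delta)$ \cite{KS}.
\end{itemize}

\section{Main Results}

We first determine when the hypothesis $V<\infty$ holds. We then describe the optimizers under that hypothesis alone, and finally turn to dual attainment and uniqueness.

\subsection{Finiteness of the value}

\begin{theorem}[Finiteness criterion]\label{thm:finite}
There is $C=C(d)$ such that, for all probability measures $\mu_0,\mu_1$ on $\R^d$,
\[
C^{-1}\big(1+V(\mu_0,\mu_1)\big)\le\inf_\pi\int\K(\pi_x)\,\mu_0(dx)\le C\big(1+V(\mu_0,\mu_1)\big),
\]
where the infimum is over martingale couplings and $\inf\emptyset=\infty$.
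\end{theorem}

\begin{remark}
If $\mu_0=\delta_x\ne\mu_1$, then $V<\infty$ exactly when $\mu_1$ has barycenter $x$, lies in no hyperplane, and integrates $\omega_0$. If $d=1$, splitting the integral at $|y-\bar\rho|=w^{-1/2}$ shows that the width can be dropped from $\K$. By \eqref{eq:size}, the same finiteness criterion holds for the general references and bounded payoffs of \cite[Theorem 3.3]{BDRZ}, provided the reference covariance is also uniformly elliptic.
\end{remark}

\subsection{Regularity and the HJB--FP system}

\begin{theorem}[Structure of optimizers]\label{thm:structure}
Assume $V(\mu_0,\mu_1)<\infty$. There exist
\begin{itemize}
\item at most countably many disjoint open convex sets $O_j$, with union $O$;
\item a lower semicontinuous $T:\R^d\to[0,1]$, equal to $0$ outside $O$ and to $1$ Lebesgue-a.e.\ in $O$;
\item a locally Lipschitz function $\phi$ on $(0,1)\times O$,
\end{itemize}
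such that the following hold, with $\D=\{(t,x):0<t<T(x)\}$ and $\zeta=\inf\{t>0:t\ge T(X_t)\}$.
\begin{enumerate}
\item[{\rm(i)}] The function $\phi$ is $C^\infty$ in $\D$ and solves $\partial_t\phi+1-e^{F(-D^2\phi)}=0$ there. The field $\Sigma^*=S(-D^2\phi)$ is positive definite in $\D$, and its extension by zero is continuous on $(0,1)\times O$.
\item[{\rm(ii)}] Under every optimizer, paths from $O_j$ stay in $\overline O_j$ and paths from $O^c$ are constant. Moreover, $\Sigma_t=\Sigma^*(t,X_t)$ a.e., $X$ is constant after $\zeta$, and $X$ is Markov. The law of $X_t$ on $\{t<\zeta\}$ has a density $p\in C^\infty(\D)$, which solves $\partial_tp=\frac12\sum_{i,k}\partial_{ik}(\Sigma^*_{ik}p)$.
\item[{\rm(iii)}] If $\mu_1$ is absolutely continuous, then $\zeta=1$ a.s.\ on $\{X_0\in O\}$.
\end{enumerate}
\end{theorem}

\subsection{Dual attainment}

A single component suffices under the following irreducibility condition. It is automatic if $\mu_0=\delta_x\ne\mu_1$ and $V<\infty$.

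\begin{assumption}\label{ass:irr}
Some martingale coupling $\pi'$ satisfies $\int\K(\pi'_x)\,\mu_0(dx)<\infty$ and $\hull\pi'_x=\hull\mu_1\neq\emptyset$ for $\mu_0$-a.e.\ $x$.
\end{assumption}

\begin{theorem}[Dual attainment]\label{thm:dual}
Assume $V(\mu_0,\mu_1)<\infty$.
\begin{enumerate}
\item[{\rm(i)}] For each $j$ there is a lower semicontinuous $\phi_1^j:\R^d\to(-\infty,\infty]$, with $\phi_1^j\ge-C_j\omega_0$, which has the following property. For every optimizer $\P$ and $\mu_0$-a.e.\ $x\in O_j$, the infimum \eqref{eq:phi0} for $\phi_1^j$ is finite and attained by $\P_x$. For $0<t<1$, $\P_x$-a.s.\ on $\{X_t\in O_j\}$,
\[
\phi(t,X_t)=\E^{\P_x}\Big[\int_t^1\ell(\Sigma_s)\,ds+\phi_1^j(X_1)\,\Big|\,\F_t\Big].
\]
\item[{\rm(ii)}] Under Assumption \ref{ass:irr}, one can take the single component $O=\hull\mu_1$, and
\[
V(\mu_0,\mu_1)=\int\big(\phi_0(x)-\E^{\P_x}\phi_1(X_1)\big)\,\mu_0(dx).
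\]
If also $\supp\mu_0$ is a compact subset of $O$, then $\phi_i\in L^1(\mu_i)$ and $V=\mu_0(\phi_0)-\mu_1(\phi_1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Both stopping and unbounded potentials are needed. For $\mu_0=\delta_{1/2}$ and $\mu_1=\frac12(\delta_0+\delta_1)$, the optimizer has $\Sigma_t=X_t(1-X_t)/(1-t)$ \cite{BZ}, and it is absorbed before time $1$. If a bounded $\phi_1$ were optimal, comparison with stopping at $t$ would bound the conditional remaining cost by $1+2\|\phi_1\|_\infty$. By Jensen's inequality that cost is at least $(1-t)\ell(\Sigma_t)$, whose essential supremum diverges as $t\to1$.
\end{remark}

\subsection{Uniqueness}

\begin{theorem}[Uniqueness]\label{thm:unique}
Assume $V(\mu_0,\mu_1)<\infty$. If $d=1$, or if $\mu_1$ has a finite moment of some order $p>4$, then \eqref{eq:primal} has exactly one optimizer.
\end{theorem}

Since $J$ is affine in $\P$, strict convexity cannot be invoked directly. By Theorem \ref{thm:structure}, all optimizers share their transition laws after any positive time. The moment condition is used only to control how they leave time $0$, where $\Sigma^*$ may be singular. We do not know whether it can be removed for $d\ge2$.

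\section{Proofs of Main Results}

\subsection{Proof of Theorem \ref{thm:finite}}

Let $\cS$ be the set of smooth solutions of \eqref{eq:pde} on $[0,\infty)\times\R^d$ that are periodic in $x$, with any period, up to an affine function of $x$. This class is invariant under $u\mapsto r^{-2}u(\tau_0+r^2\tau,x_0+rx)$ for $\tau_0\ge0$. Given a smooth solution $u$, put
\[
\cL f=\tfrac12\tr\big(B(D^2u)D^2f\big)-f_\tau/u_\tau.
\]
Differentiating $\log u_\tau=F(D^2u)$ gives, for every unit vector $e$,
\begin{equation}\label{eq:lin}
\cL u_\tau=\cL u_e=0,\qquad\cL(-u_{ee})=(\partial_e\log u_\tau)^2+F''(D^2u)[D^2u_e,D^2u_e]\ge0.
\end{equation}

\begin{lemma}\label{lem:smooth}
Every smooth periodic $g$ is the initial value of some $u^g\in\cS$, and
\begin{equation}\label{eq:dual2}
V(\mu_0,\mu_1)=\sup_g\{1+\mu_1(g)-\mu_0(u^g(1,\cdot))\}.
\end{equation}
For $u\in\cS$, $\P\in\mathcal P(\delta_x)$ of finite cost, a stopping time $\theta\le1$ and $s\in\R$,
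\begin{equation}\label{eq:ito}
u(e^s(1-\theta),X_\theta)\ge\E\Big[u(0,X_1)+\int_\theta^1(s\lambda_t-L(\Sigma_t))\,dt\,\Big|\,\F_\theta\Big].
\end{equation}
When $s=0$, the two sides differ by $\E[\int_\theta^1\mathcal G(\Sigma_t,D^2u(1-t,X_t))\,dt\,|\,\F_\theta]$. Finally,
\begin{equation}\label{eq:mono}
\tau'u_\tau(\tau',x)\le\frac{u(\tau,x)-u(\tau',x)}{\log(\tau/\tau')}\le\tau u_\tau(\tau,x),\qquad0<\tau'<\tau.
\end{equation}
\end{lemma}

\begin{proof}
A smooth periodic solution exists for a short time. By \eqref{eq:lin} and the maximum principle, $u_\tau$ stays between positive constants and $D^2u$ stays bounded below. Since $\Delta u\le2\log u_\tau$, the Hessian stays bounded. By (EK), the solution extends to all times.

It\^o's formula and \eqref{eq:gap}, with $F(M+\frac{2s}dI)=F(M)+s$, give \eqref{eq:ito} and its defect. Equality holds for the diffusion with covariance $e^sS(D^2u(e^s(1-t),\cdot))$. Thus $u(e^s,x)$ is a maximum of affine functions of $s$, and its convexity is \eqref{eq:mono}. Also, $\phi_1=-g$ has $\phi_0=1-u^g(1,\cdot)$.

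Any $\phi_1\in C_b$ is a locally uniform limit of uniformly bounded smooth periodic functions. For these functions, \eqref{eq:phi0} can be restricted to laws with $J\le C$, under which $\E|X_1-x|^2$ is bounded. The corresponding functions $\phi_0$ therefore converge pointwise and boundedly, and \eqref{eq:dual2} follows from \eqref{eq:dual}.
\end{proof}

\begin{lemma}\label{lem:lower}
If $\P\in\mathcal P(\delta_x,\rho)$ has finite cost, then $\K(\rho)\le C(d)(1+J(\P))$.
\end{lemma}

\begin{proof}
Let $\alpha=\tr\langle X\rangle_1/d$, and let $\sigma$ be the least eigenvalue of $\langle X\rangle_1$. Jensen's inequality in time and \eqref{eq:size} give
\[
\E[\alpha\log^+\alpha+\alpha\log^+(1/\sigma)]\le C(1+J).
\]
The BDG inequality for moderate functions \cite[Theorem IV.4.10]{RY} then yields $\rho(\omega_x)\le C(1+J)$. It remains to bound $\E[\alpha]\log(1/w)$ when $w=w(\rho)<1$.

If $w=0$, then $\sigma=0$, so $\alpha=0$ and $\rho=\delta_x$. Otherwise let $v$ attain the width. Stop $Z=v\cdot(X-x)$ at the first time $\theta$ that $|Z|=\sqrt w$, or at $1$. Then $\P(\theta<1)\le\sqrt w$ and $\E\langle Z\rangle_\theta\le\sqrt w\,\E|Z_\theta|\le w^{3/2}$. Hence $\P(\sigma>w)\le2\sqrt w$. By Young's inequality,
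\[
\alpha\log(1/w)\le\alpha\log^+(1/\sigma)+2\big(\alpha\log^+\alpha+w^{-1/2}\big)\mathbf 1_{\{\sigma>w\}}.
\]
Taking expectations finishes the proof.
\end{proof}

\begin{lemma}\label{lem:atoms}
If $\rho$ is supported on $N$ points, then $V(\delta_{\bar\rho},\rho)\le C(d,N)\K(\rho)$.
\end{lemma}

\begin{proof}
We may assume $\rho=\sum p_i\delta_{y_i}$, $\bar\rho=0$ and $w=w(\rho)>0$. Let $\iota$ be an index with law $(p_i)$, and observe $Y_s=se_\iota+\mathsf W_s$, where $\mathsf W$ is an independent Brownian motion in $\R^N$. The posterior probabilities satisfy
\[
a_i(s)=\frac{p_ie^{Y^i_s}}{\sum_kp_ke^{Y_s^k}}\ge p_ie^{-2|Y_s|},\qquad da_i=a_i(e_i-a)\cdot d\widetilde{\mathsf W},
\]
with $\widetilde{\mathsf W}$ the innovation Brownian motion. The martingale $Z=\sum a_iy_i$ converges to $y_\iota$ and has covariance $\Theta=\sum a_i^2(y_i-Z)(y_i-Z)^\top$.

Put $\chi_i=a_i(1-a_i)$. Then $\sum_ia_i|y_i-Z|\le\sum_{i\ne k}a_ia_k|y_i-y_k|\le2\sum_i\chi_i|y_i|$. Together with Cauchy--Schwarz and \eqref{eq:width}, this gives
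\[
\tr\Theta_s\le4N\sum_i\chi_i^2|y_i|^2,\qquad\Theta_s\succeq\frac{w^2e^{-4|Y_s|}}{4N}I.
\]
Since $d\langle a_i\rangle\ge\chi_i^2ds$, we have $\E\int_0^\infty\chi_i^2ds\le p_i$. A Gaussian integration gives $\E\sqrt{a_ia_k}=\sqrt{p_ip_k}\,e^{-s/4}$ for $i\ne k$, so $\E\chi_i\le Ne^{-s/4}$. Put $U_s=s+|Y_s|$. By Cauchy--Schwarz, $\E\int_0^\infty\chi_i^2e^{cU_s}ds\le C$ for small $c=c(N)$. Using $cU\le2\log r+r^{-2}e^{cU}$ with $r=1\vee|y_i|$, we get
\[
|y_i|^2\,\E\int_0^\infty\chi_i^2U_s\,ds\le C(1+p_i|y_i|^2\log^+|y_i|).
\]
By \eqref{eq:size} and the bounds on $\Theta$, the law of $X_t=Z_{-\log(1-t)}$ has cost at most
\[
C+C\sum_i|y_i|^2\,\E\int_0^\infty\chi_i^2\big(1+U_s+\log^+|y_i|+\log^+(1/w)\big)\,ds\le C\K(\rho).\qedhere
\]
\end{proof}

\begin{lemma}[Approximate concavity]\label{lem:split}
For $u\in\cS$, $0\le\tau'<\tau$ and any $\rho$ with finite first moment,
\begin{equation}\label{eq:split}
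\rho(u(\tau',\cdot))\le u(\tau,\bar\rho)+C(d)\Big(1+\log^+\frac1{\tau-\tau'}\Big)\K(\rho).
\end{equation}
The same holds if $u$ is a finite pointwise limit of elements of $\cS$ on $\{\tau',\tau\}\times O'$, where $O'$ is open and convex, $\rho(O')=1$ and $u(\tau',\cdot)\in L^1(\rho)$.
\end{lemma}

\begin{proof}
Suppose first that $\rho$ has at most $d^2+d+3$ support points. Apply \eqref{eq:ito} to $u(\tau'+\cdot,\cdot)$, with $\theta=0$, $e^s=\tau-\tau'$ and the law from Lemma \ref{lem:atoms}. This gives \eqref{eq:split}, which passes to pointwise limits.

In general, assume $\bar\rho=0$, $w=w(\rho)>0$ and $\K(\rho)<\infty$. By \eqref{eq:zonoid}, choose $|f_k|\le1$ with $\int yf_k\,d\rho=we_k$ for $k\le d$. Apply (R) to the functions $y$, $yf_k(y)$, $|y|^2\log(2+|y|+1/w)$ and $u(\tau',y)$. The resulting measure $\rho'$ satisfies $\int|v\cdot y|\,d\rho'\ge w\max_k|v_k|$. Hence $w(\rho')\ge w/\sqrt d$ and $\K(\rho')\le C\K(\rho)$, and the first case applies.
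\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
For the right inequality, apply Lemma \ref{lem:lower} to each $\P_x$ and integrate. For the left one, \eqref{eq:split} gives $\pi_x(g)-u^g(1,x)\le C\K(\pi_x)$. Integrate this and use \eqref{eq:dual2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}}

We prove local estimates for elements of $\cS$ and then apply them to a maximizing sequence in \eqref{eq:dual2}.

\begin{lemma}[Local bounds]\label{lem:bounds}
Let $u\in\cS$ and $0\le\tau_0<\tau_1$. Suppose that $\nu$ has barycenter $x$ and
\[
w(\nu)\ge1/A,\qquad\nu(\omega_x)\le A,\qquad\nu(u(\tau_0,\cdot))\ge u(\tau_1,x)-A.
\]
After subtracting an affine function of the space variable from $u$, we have, with $C=C(d,A,\tau_1-\tau_0)$:
\begin{enumerate}
\item[{\rm(i)}] $\nu(|u(\tau_0,\cdot)|)\le C$;
\item[{\rm(ii)}] $u(\tau,\cdot)\le C(1+\log^+\frac1{\tau_1-\tau})\,\omega_x$ for $\tau_0\le\tau<\tau_1$;
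\item[{\rm(iii)}] $u(\tau,\cdot)\ge-C(1+\log^+\frac1{\tau-\tau_0})$ on $\B_{1/(4A)}(x)$ for $\tau>\tau_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $C_\tau$ for constants of the form in (ii). Let $\rho$ be finitely supported with barycenter $x$. Then $\K(\frac12(\rho+\nu))\le C\rho(\omega_x)$. Apply \eqref{eq:split} to this mixture between $\tau$ and $\tau_1$. Since $u$ increases in $\tau$, we obtain
\[
\rho\big(u(\tau,\cdot)-C_\tau\omega_x\big)\le u(\tau_1,x).
\]
The integrand is bounded above, so its concave envelope is finite, and this envelope is at most $u(\tau_1,x)$ at $x$. Hence there is an affine $\alpha_\tau$ with $\alpha_\tau(x)=u(\tau_1,x)$ and $u(\tau,\cdot)\le\alpha_\tau+C_\tau\omega_x$.

The function $u(\tau_0,\cdot)-\alpha_\tau$ is at most $C_\tau\omega_x$ and has $\nu$-mean at least $-A$. Its $L^1(\nu)$ norm is therefore at most $C_\tau$. So $\nu(|\alpha_\tau-\alpha_{\tau_0}|)\le C_\tau$, and the width bound gives $|\nabla\alpha_\tau-\nabla\alpha_{\tau_0}|\le C_\tau$. Subtracting $\alpha_{\tau_0}$ proves (i) and (ii).

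For $z\in\B_{1/(4A)}(x)$, \eqref{eq:zonoid} provides $|f|\le1/4$ such that $(1+f-\nu(f))\nu$ has barycenter $z$. This probability lies between $\nu/2$ and $3\nu/2$. Applying \eqref{eq:split} to it proves (iii).
\end{proof}

\begin{lemma}[Gradient estimate]\label{lem:grad}
If $v$ is smooth and $F(D^2v)\le\log\Lambda$ on $\overline\B_r(z)$, with $\Lambda\ge1$, then
\[
|\nabla v(z)|\le C(d,r)\big(1+\log\Lambda+\operatorname{osc}_{\B_r(z)}v\big).
\]
\end{lemma}

\begin{proof}
Reduce $r$ so that $r\le1/4$ and $\frac14s^{-1/2}\ge(d-1)(1-\log s)$ for $s\le r$. Put $\psi(s)=s-s^{3/2}$, and take $A>\max\{1,2\log\Lambda,2r^{-1}\operatorname{osc}v\}$. The function $v(y)+A\psi(|y-z|)$ has an interior minimum on $\overline\B_r(z)$.

Suppose the minimum is at distance $s>0$ from $z$. There, test the definition of $F$ with the matrix having tangential eigenvalues $s$ and radial eigenvalue $d-(d-1)s\ge1$. This gives
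\[
2F(D^2v)\ge\tfrac34As^{-1/2}-(d-1)(A-\log s)\ge A,
\]
a contradiction. The minimum is thus at $z$, whence $|\nabla v(z)|\le A$.
\end{proof}

The next inequality is the key step. We write $|v|_B^2=v^\top B(D^2u)v$.

\begin{lemma}\label{lem:jacobi}
Let $\gamma>1$ and $1+1/\gamma<\beta<2$. There is $C_0=C_0(d,\beta,\gamma)\ge1$ with the following property. Let $u$ be a smooth solution of \eqref{eq:pde} near a point, and let $e$ be a unit eigenvector for the least eigenvalue of $D^2u$ at that point. Put $W=-u_{ee}$ and $\Phi=u_\tau^\beta W$. If $\Phi\ge C_0\max(1,u_\tau^2)$ at the point, then there
\[
\frac{\cL(\Phi^\gamma)}{\gamma\Phi^\gamma}=\cL\log\Phi+\frac\gamma2|\nabla\log\Phi|_B^2\ge0,\qquad\cL|\nabla u|^2\ge\frac W2.
\]
\end{lemma}

\begin{proof}
Rotate so that $D^2u$ is diagonal at the point and $e=e_1$. The eigenvalues of $B$ are $b_i=(m-u_{ii})^{-1}$. Below, $o(1)$ tends to zero as $C_0\to\infty$, uniformly in $u$.

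The hypothesis gives $W\ge C_0\max(u_\tau^{-\beta},u_\tau^{2-\beta})$. Hence $W\ge C_0$ and $|\log u_\tau|\le C\log W$. The equation reads
\[
d(m-1)=2\log u_\tau+\sum_i\log(1/b_i),\qquad\text{with }1/d\le1/b_i\le m+W.
\]
It follows that $|m|\le C\log W$, and so $b_1W=1+o(1)$. In particular, $\cL|\nabla u|^2=\sum b_iu_{ii}^2\ge W/2$.

Put $y_i=\partial_i\log u_\tau$, $z_i=\partial_i\log W$, $m_1=\partial_1m$ and $N=D^2u_1-m_1I$. Then $\partial_1B=BNB$, and this matrix has zero trace. Consequently
\[
F''[D^2u_1,D^2u_1]=\frac12\sum_{i,k}b_ib_kN_{ik}^2,\qquad y_1=\frac12\sum_ib_iN_{ii}+\frac d2m_1.
\]
Moreover, $N_{11}=-Wz_1-m_1$ and $N_{1i}=-Wz_i$ for $i>1$. Set $E=y_1^2+\frac12\sum_ib_i^2N_{ii}^2$. By \eqref{eq:lin},
\[
\cL W\ge E+b_1W^2\sum_{i>1}b_iz_i^2.
\]
The formula for $y_1$ gives $|m_1|\le C\sqrt E$. Since $b_1=o(1)$, we get $b_1W|z_1|\le b_1|N_{11}|+o(1)\sqrt E$, and hence $E\ge(1-o(1))(y_1^2+\frac12z_1^2)$. Therefore
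\[
2\cL\log W=\frac{2\cL W}W-|z|_B^2\ge2b_1y_1^2+\sum_{i>1}b_iz_i^2-o(1)\big(|y|_B^2+|z|_B^2\big).
\]
As $2\cL\log u_\tau=-|y|_B^2$, the quantity $2\cL\log\Phi+\gamma|\nabla\log\Phi|_B^2$ is at least
\[
b_1\big[(2-\beta)y_1^2+\gamma(z_1+\beta y_1)^2\big]+\sum_{i>1}b_i\big[z_i^2-\beta y_i^2+\gamma(z_i+\beta y_i)^2\big]-o(1)\big(|y|_B^2+|z|_B^2\big).
\]
The first quadratic form is positive definite because $\beta<2$. The second is positive definite because its determinant is $\beta(\gamma\beta-\gamma-1)>0$. For large $C_0$ they absorb the error term.
\end{proof}

\begin{lemma}[Weighted Hessian estimate]\label{lem:hess}
Let $1<\beta<2$ and $\Lambda,A\ge1$. Suppose that $u\in\cS$ satisfies $u_\tau\le\Lambda$ and $|\nabla u|\le A$ on $[\tau_0,\tau_1]\times\B_{2r}(x)$. Then
\[
u_\tau^\beta|D^2u|\le C(d,\beta,r,\delta)\Lambda^2A^3\qquad\text{on }[\tau_0+\delta,\tau_1]\times\B_r(x).
\]
\end{lemma}

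\begin{proof}
Fix $\gamma>1/(\beta-1)$, and put $\kappa=1/(2\gamma)$ and $h=1+A^2-|\nabla u|^2$. Let $0\le\eta\le1$ be a smooth cutoff that vanishes on the parabolic boundary and equals $1$ on the smaller cylinder. Maximize $\eta^2\Phi h^{-\kappa}$ over the closed cylinder and over unit vectors $e$, where $\Phi=-u_\tau^\beta u_{ee}$.

At a positive maximum, either $\Phi\le C_0\Lambda^2$ or Lemma \ref{lem:jacobi} applies. In the second case $\nabla\log\Phi=\kappa\nabla\log h-2\nabla\log\eta$, so
\begin{align*}
0&\ge\cL\log\Phi+2\cL\log\eta-\kappa\cL\log h\\
&\ge\Big(\frac\kappa2-\gamma\kappa^2\Big)|\nabla\log h|_B^2+\frac{\kappa W}{2h}-\frac{C(1+1/u_\tau)}{\eta^2}.
\end{align*}
Here we used $\tr B=d$ to bound the cutoff terms. The first coefficient is zero. Since $\beta>1$, multiplying by $\eta^2hu_\tau^\beta$ gives $\eta^2\Phi\le CA^2\Lambda^2$ at the maximum. As $1\le h^\kappa\le2A$, we get $\eta^2\Phi\le CA^3\Lambda^2$ everywhere. This controls the negative eigenvalues of $D^2u$, and $\Delta u\le2\log u_\tau$ controls the others.
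\end{proof}

\begin{lemma}[Regularity from a typical path]\label{lem:eps}
For each $K$ there are $\eps_0,r_0,C>0$, depending only on $K$ and $d$, with the following property. Let $u\in\cS$, and let $Z$ be the diffusion from $0$ with covariance $S(D^2u(4-t,Z_t))$. If
\[
\P\big(|D^2u(4-t,Z_t)|<K\text{ for all }t\le2\big)>1-\eps_0,
\]
then $|D^2u|\le C$ on $[3,7/2]\times\B_{r_0}$.
\end{lemma}

\begin{proof}
Take $\eps_0\le1/2$. Let $\theta$ be the first time at which $t=1$, $|Z_t|=1$ or $|D^2u|=K$, and let $\nu$ be the law of $Z_\theta$. Before $\theta$ the covariance is bounded and uniformly elliptic. Hence $1/2\le\E\theta+\E|Z_\theta|^2\le C\E\theta$, and $\E|v\cdot Z_\theta|\ge\E|v\cdot Z_\theta|^2\ge c$ for unit $v$. Thus $w(\nu)\ge c$.

It\^o's formula and $L\ge-1$ give $\E u(4-\theta,Z_\theta)\ge u(4,0)-1$. By \eqref{eq:mono}, $u_\tau(\tau,Z_\theta)\le C$ for $1\le\tau\le4-\theta$. So $\nu(u(1,\cdot))\ge u(4,0)-C$. Now apply Lemma \ref{lem:bounds}, \eqref{eq:mono} and Lemma \ref{lem:grad}. After an affine normalization, $u_\tau+|\nabla u|\le C$ on $[2,7/2]\times\B_{3r_0}$. Here $r_0\le1/3$ and $C$ do not depend on $\eps_0$.

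Apply (KS) to a uniformly elliptic diffusion that agrees with $Z$ until $|D^2u|$ reaches $K$. Given $\delta>0$, if $\eps_0$ is small, the set $\{|D^2u|\ge K\}$ has measure less than $\delta$ in $[2,3]\times\overline\B_1$. Outside this set, $u_\tau\ge c_0(K,d)>0$. Hence $f=u(3,\cdot)-u(2,\cdot)$ satisfies $\int_{\B_1}(c_0-f)^+\le c_0\delta$. Since $f$ is $C$-Lipschitz on $\B_{3r_0}$, a small $\delta$ forces $f\ge c_0/2$ on $\B_{r_0}$. By \eqref{eq:mono}, $u_\tau\ge c$ on $[3,7/2]\times\B_{r_0}$, and Lemma \ref{lem:hess} concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
\emph{Step 1: the components.}
Choose $g_n$ within $2^{-n}$ of the supremum in \eqref{eq:dual2}, and set $u_n=u^{g_n}$. By Lemma \ref{lem:smooth}, every optimizer $\P$ satisfies
\begin{equation}\label{eq:Gamma}
\E^\P\Gamma_n\le2^{-n},\qquad\Gamma_n:=\int_0^1\mathcal G(\Sigma_t,D^2u_n(1-t,X_t))\,dt.
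\end{equation}
Call a probability $\nu$ on $\supp\mu_1$ an \emph{anchor} if
\[
w(\nu)>0,\qquad\nu(\omega_0)<\infty,\qquad\sup_n\big(u_n(1,\bar\nu)-\nu(g_n)\big)<\infty.
\]
Lemma \ref{lem:bounds} attaches a sequence of affine normalizations to each anchor. Call two anchors equivalent if their sequences differ by affine functions with bounded coefficients. For a class $j$, let $O_j$ be the interior of the convex hull of all the supports in the class. When working on $O_j$, we normalize $u_n$ and $g_n$ by one fixed member. Then $(g_n)$ is bounded in $L^1(\nu)$ for every $\nu$ in the class, and
\begin{equation}\label{eq:upper}
u_n(\tau,\cdot)\le C_j\log\frac2{1-\tau}\,\omega_0,\qquad0\le\tau<1.
\end{equation}

A compact subset of $O_j$ lies in $\hull\nu$ for an average $\nu$ of finitely many anchors of the class. Consider the probabilities $f\nu$ with $f$ and $1/f$ bounded. Their barycenters form a convex set whose closure contains $\supp\nu$, so this set contains $\hull\nu$. The compact subset lies in the convex hull of finitely many such barycenters. Each of its points $z$ is therefore the barycenter of some $\nu_z$ with
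\begin{equation}\label{eq:nuz}
1/w(\nu_z)+\nu_z(\omega_0)+\sup_n\nu_z(|g_n|)\le C,
\end{equation}
uniformly in $z$. By \eqref{eq:split} and \eqref{eq:upper}, $(u_n)$ is locally bounded on $(0,1)\times O_j$. If two of the sets $O_j$ meet, their normalizations differ boundedly on a ball, so the classes coincide. These nonempty open sets are thus disjoint, and there are at most countably many.

\emph{Step 2: the limit.}
By \eqref{eq:mono} and Lemma \ref{lem:grad}, the $u_n$ are locally uniformly Lipschitz. Pass to a subsequence converging locally uniformly on $(0,1)\times O$ to some $u$. Define the open set
\[
\mathcal U=\{(\tau,x):u(\tau,x)>u(\tau',x)\text{ for some }\tau'\in(0,\tau)\}.
\]
Near each point of $\mathcal U$, \eqref{eq:mono} gives $\partial_\tau u_n\ge c$ for large $n$. By Lemma \ref{lem:hess} and (EK), $u_n\to u$ smoothly in $\mathcal U$.

We claim that $\partial_\tau u_n(\tau_n,x_n)\to0$ whenever $(\tau_n,x_n)\to(\tau_*,x_*)\in((0,1)\times O)\setminus\mathcal U$. Suppose not, and let $\Lambda>0$ be the largest subsequential limit over all such sequences. Choose a sequence that realizes it. By Lemma \ref{lem:hess}, there is $K$ such that, near $(\tau_*,x_*)$, we have $|D^2u_n|<K$ wherever $\partial_\tau u_n\ge\Lambda/2$. Given $\delta>0$, we also have $\partial_\tau u_n\le\Lambda+\delta$ on a smaller neighborhood, for large $n$.

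Run the diffusion from $x_n$ with covariance $S(D^2u_n(\tau_n-t,\cdot))$. By \eqref{eq:lin}, $\partial_\tau u_n$ is a martingale along it. For large $n$, this martingale reaches $\Lambda/2$ before the exit from the neighborhood with probability at most $4\delta/\Lambda$. The trace of the covariance is bounded in the neighborhood, so an exit before time $2r^2$ has small probability when $r$ is small. For suitable fixed $\delta$ and $r$, Lemma \ref{lem:eps} thus applies to
\[
r^{-2}u_n(\tau_n+r^2(\tau-4),x_n+rx).
\]
It gives $\partial_\tau u_n(\tau_n-r^2,x_*)\ge c$ for large $n$. By \eqref{eq:mono}, $(\tau_*,x_*)\in\mathcal U$, a contradiction.

It follows that $u_\tau$ exists, is continuous, and is positive exactly on $\mathcal U$. Set $\phi(t,x)=1-t-u(1-t,x)$ and $T(x)=\sup\{t:(1-t,x)\in\mathcal U\}$, with $\sup\emptyset=0$. Then $T$ is lower semicontinuous and $\D$ is the time reversal of $\mathcal U$. Since $\tr\Sigma^*=d\,u_\tau$, (i) follows. For $0\le\chi\in C_c^\infty(O)$, the inequality $2\log\partial_\tau u_n\ge\Delta u_n$ and Fatou's lemma give
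\[
2\int\chi\log u_\tau(\tau,\cdot)\ge\int u(\tau,\cdot)\Delta\chi>-\infty.
\]
Hence $T=1$ a.e.\ in $O$.

\emph{Step 3: the optimizers.}
Fix an optimizer $\P$. For $\mu_0$-a.e.\ $x$, we have $J(\P_x)+\E^{\P_x}\sum_n\Gamma_n<\infty$. By Lemmas \ref{lem:smooth} and \ref{lem:lower}, the terminal law of $\P_x$ is either $\delta_x$ or an anchor. If it is an anchor of class $j$, then $x\in O_j$ and the martingale stays in $\overline O_j$. Fatou's lemma in \eqref{eq:Gamma} and the equality case of \eqref{eq:gap} give $\Sigma_t=\Sigma^*(t,X_t)$ a.e.\ on $\{(t,X_t)\in\D\}$.

For a stopping time $\theta$, put $R_\theta=\E^{\P_x}[\int_\theta^1\lambda_t\,dt\,|\,\F_\theta]$. Lemma \ref{lem:smooth} gives
\[
u_n(e^s(1-\theta),X_\theta)-u_n(1-\theta,X_\theta)\ge sR_\theta-\E^{\P_x}[\Gamma_n\,|\,\F_\theta].
\]
Let $n\to\infty$, and then let $s\to0$ through rationals of both signs. We obtain
\begin{equation}\label{eq:R}
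R_\theta=(1-\theta)\,u_\tau(1-\theta,X_\theta)\qquad\text{on }\{0<\theta<1,\ X_\theta\in O\}.
\end{equation}
Let $x\in O_j$, take $\theta=\inf\{t\ge q:t\ge T(X_t)\}$ with $q\in(0,1)$ rational, and work on $\{\theta<1\}$. If $X_\theta\in O_j$, then $R_\theta=0$. If $X_\theta\in\partial O_j$, the martingale remains in a supporting hyperplane. Its covariance is then singular, and hence zero because the cost is finite. In both cases $X$ is constant after $\theta$. Thus $X$ is constant after $\zeta$.

The martingale problem for $\Sigma^*$ is well posed up to the exit from any compact subset of $\D$. Exhaust $\D$ by such sets and use path continuity. For $t>0$, the conditional law of the future given $\F_t$ is then a function of $(t,X_t)$, and this function is the same for all optimizers. By It\^o's formula the FP equation holds in distributions on $\D$, and parabolic regularity gives the smooth density. This proves (ii).

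Finally, if $X_0\in O_j$ and $\zeta<1$, then $X_1$ lies in the Lebesgue-null set $\overline O_j\cap\{T<1\}$. This proves (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:dual}}

Fix $j$ and use its normalization. Define
\[
g(y)=\limsup_{n\to\infty,\ y'\to y}g_n(y')\quad(y\in\overline O_j),\qquad g=-\infty\quad\text{elsewhere}.
\]
Then $g$ is upper semicontinuous, and $g\le C_j\omega_0$ by \eqref{eq:upper}.

\begin{lemma}\label{lem:verif}
Let $x\in O_j$ and $0<h\le1$. Under every law in $\mathcal P(\delta_x)$ of finite cost,
\[
\E\Big[g(X_h)-\int_0^hL(\Sigma_t)\,dt\Big]\le\liminf_nu_n(h,x).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lower}, $\E\omega_0(X_h)<\infty$. We may assume $\E g(X_h)>-\infty$, so that $X$ stays in $\overline O_j$ up to time $h$.

For $0<\eps\le1/2$, put $y^\eps=(1-\eps)y+\eps x$. With $\nu_x$ from \eqref{eq:nuz}, the measure $(1-\eps)\delta_y+\eps\nu_x$ has barycenter $y^\eps$ and width at least $c\eps$. Its dilation by $\eps^{-1/2}$ has $\K\le C\log(1/\eps)\omega_0(y)$. Apply \eqref{eq:split} to this dilation and to $\eps^{-1}u_n(\eps\tau,\sqrt\eps\,\cdot)$, between times $0$ and $h$. Taking upper limits as in the definition of $g$ yields
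\begin{equation}\label{eq:shrink}
u(\eps h,y^\eps)\ge(1-\eps)g(y)-C\eps\log(1/\eps)\omega_0(y),\qquad y\in\overline O_j.
\end{equation}
In particular, $u(\eps h,X_h^\eps)$ is integrable.

Let $\theta=\inf\{t:|X_t-x|\ge R\}\wedge h$ and $\tau_\eps=h-(1-\eps)^2h>\eps h$. Apply It\^o's formula to $u_n(h-(1-\eps)^2t,X_t^\eps)$, and use \eqref{eq:gap} and monotonicity in $\tau$. Since $X_\theta^\eps$ lies in a compact subset of $O_j$, we may pass to the limit:
\[
\liminf_nu_n(h,x)\ge\E\Big[u(\tau_\eps,X_\theta^\eps)-(1-\eps)^2\int_0^\theta L(\Sigma_t)\,dt\Big].
\]
On $\{\theta<h\}$, apply the limit version of Lemma \ref{lem:split} to the conditional law of $X_h^\eps$ given $\F_\theta$, and bound its static cost by Lemma \ref{lem:lower}. On $\{\theta=h\}$, use monotonicity. This gives
\[
\E u(\tau_\eps,X_\theta^\eps)\ge\E u(\eps h,X_h^\eps)-C_\eps\E\Big[\Big(1+\int_0^h\ell(\Sigma_t)\,dt\Big)\mathbf 1_{\{\theta<h\}}\Big].
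\]
Let $R\to\infty$, insert \eqref{eq:shrink}, and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Set $\phi_1^j=-g$. For an optimizer and $\mu_0$-a.e.\ $x\in O_j$, \eqref{eq:Gamma} and Fatou's lemma, with $g_n\le C_j\omega_0$, give
\[
\limsup_nu_n(1-t,X_t)\le\E^{\P_x}\Big[g(X_1)-\int_t^1L(\Sigma_s)\,ds\,\Big|\,\F_t\Big],\qquad0\le t<1.
\]
On $\{X_t\in O_j\}$, Lemma \ref{lem:verif} bounds the right side, and its value for every competitor, by $\liminf_nu_n(1-t,X_t)$. At $t=0$ the common value is finite, since it lies between $u(1/2,x)$ and $1+C_j\E^{\P_x}\omega_0(X_1)$. This proves (i).

Under Assumption \ref{ass:irr}, consider $u_n(1,x)-\pi'_x(g_n)$. These functions have bounded $\mu_0$-integrals, and they are at least $-C\K(\pi'_x)$ by \eqref{eq:split}. By Fatou's lemma, some $\pi'_x$ with $\hull\pi'_x=\hull\mu_1$ is an anchor along a subsequence. Start the construction of Theorem \ref{thm:structure} from that subsequence. Its only component is then $O=\hull\mu_1$, and $\mu_0(O)=1$ because $x\in\hull\pi'_x$. Integrating (i) gives the formula for $V$.

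If $\supp\mu_0$ is compact in $O$, then $\mu_1(\omega_0)<\infty$ by Theorem \ref{thm:finite}. Also, $\E^{\P_x}g(X_1)\ge u(1/2,x)-1$ is bounded below. Hence $\phi_1\in L^1(\mu_1)$, and (i) gives $\phi_0\in L^1(\mu_0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}

Assume the hypotheses of Theorem \ref{thm:unique}. Fix an optimizer and a $\mu_0$-typical $x$ such that $\P_x$ is not the law of the constant path. Then $x\in O$. The next two lemmas are stated under $\P_x$. By \eqref{eq:R} and backward martingale convergence,
\[
\lim_{t\downarrow0}u_\tau(1-t,X_t)=R_{0+}:=\E\Big[\int_0^1\lambda_t\,dt\,\Big|\,\F_{0+}\Big],\qquad\E R_{0+}>0.
\]

\begin{lemma}\label{lem:entrance}
On $\{R_{0+}>0\}$, we have $\limsup_{t\downarrow0}|D^2u(1-t,X_t)|<\infty$ a.s.
\end{lemma}

\begin{proof}
For $d=1$, this follows from $u_{xx}=2\log u_\tau$. Otherwise $\E|X_1|^p<\infty$. Choose $\gamma,q,\beta$ with $2<2\gamma<q<p/2$ and $1+1/\gamma<\beta<2$. Take $\overline\B_{3r}(x)\subset O$, and let $\theta=\inf\{t:|X_t-x|=r\}\wedge\frac12$.

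Theorem \ref{thm:structure} and \eqref{eq:R} give $\lambda_t\le2R_t$ for a.e.\ $t\le1/2$. By BDG, $R_t$ is bounded in $L^{p/2}$. A second use of BDG gives $\P_x(\theta\le t)\le Ct^{p/2}$, so $\E\theta^{-q}<\infty$.

Define
\[
G=\max\Big\{u_\tau^\beta\max_{|e|=1}(-u_{ee}),\ C_0,\ C_0u_\tau^2\Big\}^\gamma\quad\text{on }\mathcal U,
\]
and $G=C_0^\gamma$ on the rest of $(0,1)\times O$. Lemma \ref{lem:hess}, with an exponent smaller than $\beta$, shows that $G$ is constant near each point outside $\mathcal U$. At each point of $\mathcal U$, Lemma \ref{lem:jacobi} and \eqref{eq:lin} provide a smooth function $f$ that touches $G$ from below and has $\cL f\ge0$ at that point. Thus $\cL G\ge0$ in the viscosity sense in $\mathcal U$.

The generator of the diffusion is $u_\tau\cL$, which has smooth nondegenerate coefficients in $\mathcal U$. Comparison with classical solutions on small cylinders shows that $G_t:=G(1-t,X_t)$ is a local submartingale there. It is constant after $\zeta$, and it is continuous and bounded on $[t,\theta]$ for each $t>0$. Hence
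\[
G_t\le\E[G_\theta\,|\,\F_t]\qquad\text{on }\{0<t<\theta\}.
\]

For $t\le1/2$, \eqref{eq:upper}, \eqref{eq:mono} and Lemma \ref{lem:grad} give
\[
\partial_\tau u_n\le Ct^{-1}\log(2/t),\qquad|\nabla u_n|\le C\log(2/t)\qquad\text{on }[1/4,1-t]\times\B_{2r}(x).
\]
By Lemma \ref{lem:hess}, $G_\theta\le C\theta^{-q}$, which is integrable. Doob's inequality now gives $\sup_{0<t<\theta}G_t<\infty$ a.s. On $\{R_{0+}>0\}$ this bounds $D^2u$ from below near $t=0$, and $\Delta u\le2\log u_\tau$ bounds it from above.
\end{proof}

\begin{lemma}\label{lem:01}
The $\sigma$-field $\F_{0+}$ is $\P_x$-trivial.
\end{lemma}

\begin{proof}
Call $E\in\F_{0+}$ $K$-regular if $\P_x(E)>0$ and, on $E$, we have $R_{0+}>0$ and $\limsup_{t\downarrow0}|D^2u(1-t,X_t)|<K$. By Lemma \ref{lem:entrance}, such an event exists for some $K$. Put $\P^E=\P_x(\cdot\,|\,E)$. Under this law, $(t,X_t)$ stays in the open set $\D_K=\{(t,y)\in\D:|D^2u(1-t,y)|<K\}$ on a random interval $(0,\sigma)$ with $\sigma>0$.

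Take $\eps_0,r_0$ from Lemma \ref{lem:eps}. For every small $r$, there is $0<t_1<r^2/4$ such that
\[
\P^E\big(\sigma>3r^2,\ |X_{t_1}-x|<r_0r/2\big)>1-\eps_0.
\]
By the Markov property, there is $x_1\in\B_{r_0r/2}(x)$ such that the diffusion from $(t_1,x_1)$ stays in a fixed compact subset of $\D_K$ for time $2r^2$ with probability greater than $1-\eps_0$. Since $u_n\to u$ smoothly in $\mathcal U$, stability of SDEs shows that Lemma \ref{lem:eps} applies to $r^{-2}u_n(1-t_1+r^2(\tau-4),x_1+ry)$ for large $n$. In the limit,
\begin{equation}\label{eq:cyl}
[3r^2/4,r^2]\times\B_{r_0r/2}(x)\subset\D,\qquad|D^2\phi|\le C\text{ on this cylinder},
\end{equation}
with $C$ independent of $r$. In particular $T(x)>0$, so \eqref{eq:mono} gives $R_{0+}>0$ $\P_x$-a.s.

By the first part of (KS), and since $\P^E(\sigma\le r^2)\to0$, we have $\P^E(X_{7r^2/8}\in\B_{r_0r/8}(x))\ge c$ for small $r$. By \eqref{eq:cyl} and (EK), the rescaled coefficients on the inner part of the cylinder are uniformly elliptic and uniformly smooth. The interior lower bound for the transition density of the killed diffusion therefore applies. Under $\P^E$, the law of $X_{r^2}$ dominates $c_1$ times the uniform law on $\B_{r_0r/8}(x)$, with $c_1=c_1(K,d)>0$.

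If $\F_{0+}$ were not trivial, there would be two disjoint $K$-regular events $E,E'$ for some $K$. The laws $\P^E$ and $\P^{E'}$ have the same transitions after time $r^2$. Hence, for all small $r$,
\[
|\P^E(A)-\P^{E'}(A)|\le1-c_1\qquad\text{for every event $A$ determined by }(X_t)_{t\ge r^2}.
\]
These events form an algebra generating $\F_1$, so the bound extends to $A=E$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $\P'$ and $\P''$ be optimizers. Then $\P=\frac12(\P'+\P'')$ is an optimizer, and $\P_x=\frac12(\P'_x+\P''_x)$ for $\mu_0$-a.e.\ $x$. If $\P_x$ is the law of the constant path, then $\P'_x=\P''_x$. Otherwise, Step 3 of the proof of Theorem \ref{thm:structure} shows that $\P'_x$ and $\P_x$ have the same conditional laws given $\F_t$, for every $t>0$. The density $d\P'_x/d\P_x$ is therefore $\F_{0+}$-measurable up to null sets. By Lemma \ref{lem:01} it equals $1$. Hence $\P'=\P''$.
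\end{proof}

\end{document}
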